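\documentclass[12pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Problem}[Theorem]{Problem}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Factorial hypersurfaces whose rational Grothendieck group does not inject into that of the completion}
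\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every field $k$ and every $d\ge 3$, we construct a $d$-dimensional factorial local hypersurface $A$, essentially of finite type over $k$ and with one-dimensional singular locus, such that $G_0(A)_\QQ\to G_0(\widehat A)_\QQ$ is not injective. This answers the question on normal rings left open by Kurano and Srinivas, and the bound $d\ge3$ is optimal. Over $\CC$ the kernel can have the dimension of the continuum. We also prove that the Riemann--Roch map of a local ring never depends on the regular local ring used to define it.
\end{abstract}

\section{Introduction}

Let $R$ be a Noetherian local ring with completion $\widehat R$. We write $G_0(R)$ for the Grothendieck group of finitely generated $R$-modules, $A_*(R)$ for the Chow group of $\Spec R$, and $N_\QQ$ for $N\otimes_\ZZ\QQ$. The subject of this paper is the vector space
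\[
\KK(R)=\Ker\bigl(G_0(R)_\QQ\longrightarrow G_0(\widehat R)_\QQ\bigr).
\]
Kamoi and Kurano \cite{KK} asked whether it is always zero. One reason for asking comes from the singular Riemann--Roch theorem \cite[Chapters 18 and 20]{F}. A surjection from a regular local ring $T$ onto $R$ gives an isomorphism
\[
\tau_{R/T}\colon G_0(R)_\QQ\longrightarrow A_*(R)_\QQ
\]
that commutes with completion. In particular,
\begin{equation}\label{eq:RR}
\KK(R)\simeq\Ker\bigl(A_*(R)_\QQ\longrightarrow A_*(\widehat R)_\QQ\bigr).
\end{equation}

\begin{Problem}[{\cite[Problem 1.2]{KS}}]\label{prob:tau}
Do all choices of $T$ give the same map $\tau_{R/T}$?
\end{Problem}

Kurano \cite[Proposition 1.2]{K} proved that they do if $R$ is complete, or essentially of finite type over a field or over $\ZZ$. Hence they also do whenever $\KK(R)=0$. The basic injectivity result is the following.

\begin{Theorem}[Kamoi--Kurano \cite{KK}]\label{thm:KK}
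Let $R$ be a quotient of an excellent regular local ring. Then $G_0(R)\to G_0(\widehat R)$ is injective if $R$ is henselian, if $R$ is the local ring at the vertex of a standard graded algebra over a field, or if $R$ is regular away from its closed point.
\end{Theorem}

Hochster \cite{H} found a non-normal hypersurface for which this map kills a class of order two, and Dao \cite{Dao} found a normal one. Such classes vanish after tensoring with $\QQ$. The question of Kamoi and Kurano was settled by the next theorem.

\begin{Theorem}[Kurano--Srinivas \cite{KS}]\label{thm:KS}
Some two-dimensional non-normal local domain $A$, essentially of finite type over $\CC$, has $\KK(A)\ne0$.
\end{Theorem}

For their ring $\KK(A)$ is one-dimensional. Both \cite{KS} and \cite{Dao} leave the following open, and we know of no later solution to it or to Problem~\ref{prob:tau}.

\begin{Problem}\label{prob:normal}
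Is there a normal local ring $A$ with $\KK(A)\neq0$?
\end{Problem}

Our main theorem gives such a ring in every possible dimension.

\begin{Theorem}\label{thm:main}
Let $k$ be any field and let $d\ge3$. There is a $d$-dimensional local hypersurface $A$, essentially of finite type over $k$, such that $A$ is a unique factorization domain, its singular locus has dimension one, and $\KK(A)\ne0$.
\end{Theorem}

If the residue field is required to be $k$, the arithmetic of $k$ matters. Let $\delta(k)$ be the Kronecker dimension of $k$. This is $\operatorname{tr.deg}(k/\FF_p)$ in characteristic $p$, and $1+\operatorname{tr.deg}(k/\QQ)$ in characteristic zero. By a \emph{hypersurface germ over $k$} we mean a ring $k[z_0,\dots,z_d]_{(z_0,\dots,z_d)}/(f)$ with $f\neq0$ and $f(0)=0$.

\begin{Theorem}\label{thm:points}
Suppose that $d\ge\max\{3,\,5-\delta(k)\}$.
\begin{enumerate}
\item There is a factorial hypersurface germ $A$ over $k$ of dimension $d$ with $\KK(A)\ne0$. If $\delta(k)\ge2$, it can be chosen with one-dimensional singular locus.
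\item If $k$ is uncountable and algebraically closed, there is a factorial hypersurface germ $A$ over $k$ of dimension $d$ such that $\dim_\QQ\KK(A)$ is the cardinality of $k$.
\end{enumerate}
\end{Theorem}

So Problem~\ref{prob:tau} cannot be reduced to the complete case through injectivity, even for factorial rings. It nevertheless has an affirmative answer, which we prove in Section~\ref{sec:tau}.

\begin{Theorem}\label{thm:tau}
If $T\to R$ and $T'\to R$ are surjections from regular local rings onto a local ring $R$, then $\tau_{R/T}=\tau_{R/T'}$.
\end{Theorem}

\begin{Remark}\label{rem:intro}
\begin{enumerate}
\item Both dimensions in Theorem~\ref{thm:main} are optimal. By Theorem~\ref{thm:KK} the singular locus must have positive dimension, and for a normal ring this forces $d\ge3$.
\item The equations are explicit. Over $\CC$, the germ
\[
v^2=u^3+(1+t)\,g^6z^3\,(4g^3-4gz^2+z^3)^3,\qquad z=g-t,
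\]
in the variables $t,g,u,v$ is a three-dimensional example as in Theorem~\ref{thm:points}(2). Over any field, a five-dimensional example is
\[
\xi\eta=x_1c-t^2(x_1^2+c^2),\qquad c=x_2x_3-x_1t .
\]
\item The three questions in \cite[Section 3]{Dao} have negative answers; see Remark~\ref{rem:Dao}.
\item For normal rings at closed points, we do not decide the two cases $(d,\delta(k))=(3,1)$ and $(4,0)$. The case $(3,0)$ is impossible; see Remark~\ref{rem:limits}.
\end{enumerate}
\end{Remark}

Theorems~\ref{thm:main} and \ref{thm:points} rest on four lemmas. For elliptic curves $(\Gamma,O)$ and $(B,o)$ over $k$ and points $a\in\Gamma(k)$, $b\in B(k)$, put
\[
\langle a,b\rangle=([a]-[O])\times([b]-[o])\in A_0(\Gamma\times B)_\QQ .
\]
This symbol is additive in each variable.

\begin{Lemma}\label{lem:three}
Let $\Gamma$ and $B$ be elliptic curves over $k$, and let $P\in B(k)$ have infinite order. There are a three-dimensional factorial hypersurface germ $A$ over $k$ and a linear map $\KK(A)\to A_0(\Gamma\times B)_\QQ$ whose image contains $\langle a,P\rangle$ for every $a\in\Gamma(k)$.
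\end{Lemma}

\begin{Lemma}\label{lem:cycle}
If $\delta(k)\ge2$, there are $\Gamma$, $B$, $P$ as above and $a\in\Gamma(k)$ with $\langle a,P\rangle\ne0$. If $k$ is uncountable and algebraically closed, they can be chosen so that $\langle a,P\rangle=0$ for only countably many $a\in\Gamma(k)$.
\end{Lemma}

\begin{Lemma}\label{lem:nonnormal}
Let $n\ge2$, and assume $\delta(k)\ge1$ if $n=2$. There are an integral hypersurface germ $A$ over $k$ of dimension $n$ and a prime ideal $\fp$ such that $A/\fp$ is regular of dimension $n-1$ and $0\neq[A/\fp]\in\KK(A)$.
\end{Lemma}

\begin{Lemma}\label{lem:raise}
Let $A$ be an integral hypersurface germ over $k$ with equation $f=0$, and let $A^\sharp$ be the germ $\xi\eta=f$, where $\xi,\eta$ are new variables. Then $A^\sharp$ is factorial, the singular loci of $A$ and $A^\sharp$ are homeomorphic, and $\KK(A)$ embeds in $\KK(A^\sharp)$. Moreover, $\KK(A)$ embeds in $\KK(A[z]_{(\fm,z)})$, where $\fm$ is the maximal ideal of $A$.
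\end{Lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:points}]
Lemmas~\ref{lem:nonnormal} and \ref{lem:raise} with $n=d-2$ give the first assertion of Theorem~\ref{thm:points}(1) for $d\ge4$.

Suppose $\delta(k)\ge2$. Lemmas~\ref{lem:three} and \ref{lem:cycle} give a factorial example of dimension three, and Lemma~\ref{lem:nonnormal} gives an integral example of dimension two. Each has singular locus of dimension at most one, hence exactly one by Theorem~\ref{thm:KK}. Iterating $A\mapsto A^\sharp$ now gives factorial examples with one-dimensional singular locus in all dimensions $d\ge3$.

In the situation of (2), Lemmas~\ref{lem:three} and \ref{lem:cycle} give a three-dimensional example with $\dim_\QQ\KK(A)\ge|k|$. Adjoining variables preserves this inequality and factoriality. The opposite inequality holds because $|G_0(A)|\le|k|$.

Finally, Theorem~\ref{thm:main} is Theorem~\ref{thm:points}(1) applied to the rational function field $k(\theta_1,\theta_2)$.
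\end{proof}

Several ideas are borrowed. Detecting a one-cycle by its intersection with an exceptional divisor comes from \cite{KS}. Killing a class on a surface that exists only after completion is the mechanism of \cite{Dao}, and the equation in Lemma~\ref{lem:nonnormal} is modelled on Hochster's. Lemma~\ref{lem:cycle} is a known type of statement (see \cite{GGP,Ke}); we include a short proof valid in all characteristics. Lemma~\ref{lem:raise} is an application of Kn\"orrer periodicity \cite{Kn} in Orlov's form \cite{O}.

\section{A proof of Lemma~\ref{lem:three}}\label{sec:three}

Fix a Weierstrass equation of $\Gamma$,
\[
y^2+h(x)y=f(x),\qquad h(x)=a_1x+a_3,\qquad f(x)=x^3+a_2x^2+a_4x+a_6 .
\]
Put $Q=2P$. The points $P,-P,Q,-Q$ are distinct and do not lie in $B[2]$. Let
\[
S=\bigoplus_{n\ge0}H^0\bigl(B,\OO_B(2n[o])\bigr),
\]
and choose $g,t\in S_1$ with zero divisors $[P]+[-P]$ and $[Q]+[-Q]$ respectively. Then $S$ is free over $k[t,g]$, with basis $1,w$ for some $w\in S_2$. It has an involution $w\mapsto\bar w$ over $k[t,g]$ inducing $-1$ on $B$. Set
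\[
\vartheta=w-\bar w,\qquad D=\vartheta^2,\qquad \Delta=g^2D .
\]
The elements $w+\bar w$, $w\bar w$, $D$, $\Delta$ are forms in $t,g$ of degrees $2,4,4,6$. The zero set of $\vartheta$ on $B$ is $B[2]$.

Let $u,v$ be variables, put $H=a_1u+a_3\Delta$, and define
\[
F=(v+gwH)(v+g\bar wH)-\bigl(u^3+a_2\Delta u^2+a_4\Delta^2u+(a_6+t)\Delta^3\bigr).
\]
This is symmetric in $w$ and $\bar w$, so it lies in $k[t,g,u,v]$. Let $R=k[t,g,u,v]/(F)$ and $X=\Spec R$, and let $A$ be the local ring of $X$ at the origin.

\begin{Claim}
The ring $R$, and therefore $A$, is factorial.
\end{Claim}

\begin{proof}
The ring $R$ is free over $k[t,g]$. Its fibres are affine Weierstrass cubics in $u,v$, possibly singular, and such cubics are integral. Hence $R$ is a domain, and prime elements of $k[t,g]$ remain prime in $R$.

Write $F=F_0-t\Delta^3$. Then $F_0$ is homogeneous of degree $18$ when $t,g,u,v$ have weights $1,1,6,9$. Invert $t\Delta$, and put $s=g/t$, $u'=u/t^6$, $v'=v/t^9$. The equation becomes
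\[
F_0(1,s,u',v')=t\,\Delta(1,s)^3,
\]
which can be solved for $t$. So $R[1/t\Delta]$ is a localization of $k[s,u',v']$. Since $t\Delta$ is a product of prime elements of $R$, Nagata's criterion applies.
\end{proof}

We next describe a double cover of an open subset of $X$. Let $Y\to\Spec S$ be the resolution given by the total space of $\OO_B(-2[o])$. Identify $B$ with the zero section, and let $\ell_b\subset Y$ be the fibre over a closed point $b\in B$. The zero set of $\Delta$ on $Y$ is
\begin{equation}\label{eq:zeros}
B\cup\ell_P\cup\ell_{-P}\cup\bigcup_{b\in B[2]}\ell_b .
\end{equation}
The function $t$ is an affine coordinate on $\ell_{\pm P}$, and vanishes on $B$ and on $\ell_{\pm Q}$. The function $g$ is an affine coordinate on $\ell_{\pm Q}$.

Let $W\subset\PP^2\times Y$ be the family of projective cubics
\[
y^2+h(x)y=f(x)+t .
\]
Let $W'$ be its affine part, the complement of the section $O\times Y$. The inverse image of $B$ in $W$ is a Cartier divisor $E=\Gamma\times B$, whose normal bundle is the pull-back of $\OO_B(-2[o])$.

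Define functions on $W'$ by
\begin{equation}\label{eq:rho}
u=\Delta x,\qquad v=g^3D\vartheta y-g\bar w\Delta h(x).
\end{equation}
Then $H=\Delta h(x)$, and
\[
v+g\bar wH=g^3D\vartheta\,y,\qquad v+gwH=g^3D\vartheta\,(y+h(x)).
\]
The product of these two functions is $\Delta^3(f(x)+t)$. Thus \eqref{eq:rho} defines a morphism $\rho\colon W'\to X$, and $\rho$ sends $E\cap W'$ to the origin.

Let $X^\circ\subset X$ and $W^\circ\subset W'$ be the open sets where $\Delta\ne0$. There \eqref{eq:rho} can be solved for $x$ and $y$, so $W^\circ\simeq X^\circ\times_{\Spec k[t,g]}\Spec S$. Hence $W^\circ\to X^\circ$ is an \'etale double cover. Its involution is $(x,y,w)\mapsto(x,-y-h(x),\bar w)$.

For $a\in\Gamma(k)\setminus\{O\}$, the line $a\times\ell_Q$ lies in $W'$. Since $g$ is a coordinate on it, $\rho$ maps it isomorphically onto a closed curve $C_a\subset X$ through the origin. Let $L\subset X$ be the line $g=u=v=0$.

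\begin{Claim}\label{cl:phi}
There is a linear map $\varphi\colon A_1(A)_\QQ\to A_0(\Gamma\times B)_\QQ$ such that $\varphi([L])=0$ and $\varphi([C_a])=4\langle a,P\rangle$.
\end{Claim}

\begin{proof}
Let $e_1$ and $e_2$ be the endomorphisms of $A_0(\Gamma\times B)_\QQ$ given by push-forward along $(a,b)\mapsto(O,b)$ and $(a,b)\mapsto(a,o)$. Put $\Pi=(1-e_1)(1-e_2)$. Then $\Pi([(a,b)])=\langle a,b\rangle$ for rational points, and $\Pi$ kills the cycles supported on $O\times B$. It also kills those supported on $\Gamma\times B[2]$. Indeed, this may be checked over $\bar k$, where $[b]-[o]$ is torsion for $b\in B[2]$. Define
\[
\varphi_0\colon A_1(W)_\QQ\longrightarrow A_0(\Gamma\times B)_\QQ,\qquad \varphi_0(z)=\Pi(E\cdot z).
\]
We show that $\varphi_0([C])=0$ for every integral curve $C\subset W\setminus W^\circ$. By \eqref{eq:zeros} there are four cases.
\begin{itemize}
\item[(i)] If $C\subset O\times Y$, then $E\cdot[C]$ is supported on $O\times B$.
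\item[(ii)] If $C\subset E$, then $E\cdot[C]$ is represented by a cycle on $\Gamma\times o$, by the description of the normal bundle.
\item[(iii)] If $C$ lies over $\ell_b$ with $b\in B[2]$, then $E\cdot[C]$ is supported on $\Gamma\times b$.
\item[(iv)] Suppose that $C$ lies over $\ell=\ell_P$ or $\ell=\ell_{-P}$. The part of $W'$ over $\ell$ is
\[
\Spec k[x,y,t]/(y^2+h(x)y-f(x)-t)\simeq\mathbb{A}^2 .
\]
Since $A_1(\mathbb{A}^2)=0$, the curve $C$ is rationally equivalent to a multiple of $O\times\ell$. This reduces us to (i).
\end{itemize}
Therefore $\varphi_0$ factors through $A_1(W^\circ)_\QQ$. Let $\varphi$ be the composite
\[
A_1(X)_\QQ\longrightarrow A_1(X^\circ)_\QQ\stackrel{\rho^*}{\longrightarrow}A_1(W^\circ)_\QQ\longrightarrow A_0(\Gamma\times B)_\QQ .
\]
If a curve $C\subset X$ misses the origin, then the closed set $\rho^{-1}(C)\subset W'$ misses $E$. Its closure in $W$ can thus meet $E$ only in $O\times B$, and so $\varphi([C])=0$. Since $A_1(A)$ is the quotient of $A_1(X)$ by the classes of such curves, $\varphi$ descends to $A_1(A)_\QQ$.

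We have $\varphi([L])=0$ because $L\cap X^\circ=\emptyset$. The closure of $\rho^{-1}(C_a\cap X^\circ)$ consists of the lines $a\times\ell_Q$ and $(-a)\times\ell_{-Q}$. They meet $E$ transversally at $(a,Q)$ and $(-a,-Q)$. Hence
\[
\varphi([C_a])=\langle a,Q\rangle+\langle-a,-Q\rangle=4\langle a,P\rangle .\qedhere
\]
\end{proof}

\begin{Claim}\label{cl:formal}
The class $[C_a]-2[L]$ vanishes in $A_1(\widehat A)_\QQ$.
\end{Claim}

\begin{proof}
Since $\Gamma$ is smooth at $a$, Hensel's lemma gives $x(t),y(t)\in k[[t]]$ with
\[
y(t)^2+h(x(t))y(t)=f(x(t))+t,\qquad (x(0),y(0))=a .
\]
Let $\widehat S$ be the completion of $S$ at the vertex. Substituting these series in \eqref{eq:rho} gives a local $k[[t,g]]$-homomorphism $\sigma\colon\widehat A\to\widehat S$. It is finite, because $\widehat S$ is finite over $k[[t,g]]$.

Let $\fq_Q$ and $\fq_P$ be the primes of $\widehat S$ defined by $\ell_Q$ and $\ell_P$. The map $\widehat A\to\widehat S/\fq_Q=k[[g]]$ is surjective. Its kernel is the ideal of $C_a$, since $t\in\fq_Q$. The map $\widehat A\to\widehat S/\fq_P=k[[t]]$ is surjective with kernel $(g,u,v)$. So push-forward along $\sigma$ sends $[\ell_Q]$ to $[C_a]$ and $[\ell_P]$ to $[L]$.

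Since $Q=2P$, the divisor $2[Q]-4[P]+2[o]$ is principal on $B$, and $2[o]$ is the zero divisor of an element of $S_1$. Consequently $2[\ell_Q]-4[\ell_P]$ is principal on $\Spec S$, and hence on $\Spec\widehat S$. Pushing this relation forward proves the claim.
\end{proof}

By Claims~\ref{cl:phi} and \ref{cl:formal}, the image under $\varphi$ of $\Ker(A_1(A)_\QQ\to A_1(\widehat A)_\QQ)$ contains every $\langle a,P\rangle$. By \eqref{eq:RR} this kernel is a direct summand of $\KK(A)$. Lemma~\ref{lem:three} follows. \qed

\section{A proof of Lemma~\ref{lem:cycle}}\label{sec:cycle}

We use the standard fact that Chow groups with rational coefficients inject under extension of the ground field.

\begin{Claim}\label{cl:generic}
Let $K_0\subset K$ be fields with $K_0$ algebraically closed. Let $\Gamma$ and $B$ be elliptic curves over $K_0$ with $\Hom(\Gamma,B)=0$, and let $P\in B(K_0)$ have infinite order. Then $\langle a,P\rangle\ne0$ over $K$ for every $a\in\Gamma(K)\setminus\Gamma(K_0)$.
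\end{Claim}

\begin{proof}
We may assume that $K=K_0(\Gamma)$ and that $a$ is the generic point. Let $\Lambda\subset\Gamma\times\Gamma$ be the diagonal. The class $\langle a,P\rangle$ is the restriction of
\[
z=([\Lambda]-[\Gamma\times O])\times([P]-[o])\in A_1(\Gamma\times\Gamma\times B)_\QQ
\]
to the generic fibre of the first projection. Suppose that it vanishes. Then $z=\sum_i[c_i]\times z_i$ with $c_i\in\Gamma(K_0)$ and $z_i\in\Pic(\Gamma\times B)_\QQ$. Since $\Hom(\Gamma,B)=0$, we have $\Pic(\Gamma\times B)=\Pic\Gamma\oplus\Pic B$. So $z$ is a combination of classes of curves $c\times\Gamma\times b$ and $c\times c'\times B$.

Put $\Theta=[\Lambda]-[\Gamma\times O]-[O\times\Gamma]$. On $\Gamma\times\Gamma$ we have
\[
\deg(\Theta\cdot[\Lambda])=-2,\qquad \deg(\Theta\cdot[\Gamma\times O])=\deg(\Theta\cdot[c\times\Gamma])=0 .
\]
The map $\gamma\mapsto \mathrm{pr}_{3*}(\gamma\cdot \mathrm{pr}_{12}^*\Theta)\in A_0(B)_\QQ$ therefore kills both kinds of curves. But it sends $z$ to $-2([P]-[o])\ne0$, a contradiction.
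\end{proof}

It remains to find suitable curves over $k$. Let $C$ be an elliptic curve over a field $k_0$, and identify its $x$-coordinate with a transcendental element $\theta$. The generic point of $C$ is sent to its negative by the involution of $k_0(C)/k_0(\theta)$. It therefore gives a $k_0(\theta)$-rational point, of infinite order, on the twist of $C$ by this quadratic extension. Call this twist $C^\theta$.

Assume first only that $\delta(k)\ge1$. We choose a subfield $k_0\subset k$, curves $B$ and $\Gamma_0$ over $k_0$, and a point $P\in B(k_0)$ of infinite order.
\begin{itemize}
\item In characteristic zero, let $k_0=\QQ$. Let $B$ be $y^2+y=x^3-x$ with $P=(0,0)$, and let $\Gamma_0$ be $y^2=x^3+1$. The curve $B$ has multiplicative reduction at $37$, while $\Gamma_0$ has good reduction there.
\item In characteristic $p$, let $k_0=\FF_p(\theta')$ with $\theta'\in k$ transcendental. Let $\Gamma_0$ be a supersingular curve and $B_0$ an ordinary curve over $\FF_p$. These exist because the Frobenius traces $0$ and $1$ both occur \cite[Theorem 4.1]{W}. Let $B=B_0^{\theta'}$, with the point $P$ just described.
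\end{itemize}
In both cases $\Gamma_0$ and $B$ are not isogenous over $\overline{k_0}$.

If $\delta(k)\ge2$, choose $\theta\in k$ transcendental over $k_0$. Let $\Gamma=\Gamma_0^\theta$, with its distinguished point $a$. Over $\bar k$ the curve $\Gamma$ becomes $\Gamma_0$, and $a$ becomes a point outside $\Gamma_0(\overline{k_0})$. Claim~\ref{cl:generic} gives $\langle a,P\rangle\ne0$ over $\bar k$, and hence over $k$.

If $k$ is uncountable and algebraically closed, take $\Gamma=\Gamma_0$. Then $\langle a,P\rangle\neq0$ for all $a$ outside the countable set $\Gamma_0(\overline{k_0})$. This proves Lemma~\ref{lem:cycle}. \qed

\medskip
The first equation in Remark~\ref{rem:intro}(2) is $F=0$ for the above curves in characteristic zero, where $2P=(1,0)$ and $D=z(4g^3-4gz^2+z^3)$.

\section{A proof of Lemma~\ref{lem:nonnormal}}\label{sec:nonnormal}

We begin with a form $c\in k[x_1,\dots,x_n,t]$ of degree $e\ge2$ such that
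\begin{itemize}
\item[(a)] $G=k[x_1,\dots,x_n,t]/(c)$ is a normal domain;
\item[(b)] $Z=V(x_1,c)$ is a union of linear subspaces of dimension $n-1$, defined over $k$ and not contained in $V(t)$;
\item[(c)] one of these subspaces, say $L$, has infinite order in the class group of $G$.
\end{itemize}
For $n\ge3$, take $c=x_2x_3-x_1t$ and $L=V(x_1,x_2)$.

For $n=2$, take the Weierstrass cubic form of the curve $B$ of Section~\ref{sec:cycle}. Choose coordinates so that $x_1=0$ is the line through $P,-P,o$, and $t$ vanishes at none of these points. This is possible because $k$ is infinite. Let $L$ be the cone over $P$. The class group of $G$ is $\Pic(B)/\ZZ\cdot3[o]$, so (c) holds.

Let $T$ be the local ring of $k[x_1,\dots,x_n,t]$ at the origin, and put
\[
A=T/\bigl(x_1c-t^e(x_1^2+c^2)\bigr).
\]
We use the same letters $Z$ and $L$ for their germs in $\Spec A$. Let $\fp$ be the ideal of $L$.

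The equation $UV=t^e(U^2+V^2)$ defines a closed subscheme $\Spec T'\subset\PP^1_T$, finite \'etale of degree two over $T$. It has two closed points $\fn_1$ and $\fn_2$, given by $U=0$ and $V=0$, both with residue field $k$. Let $\Spec A'\subset\Spec T'$ be defined by $cV=x_1U$. The finite map
\[
\pi\colon\Spec A'\longrightarrow\Spec A
\]
is an isomorphism outside $Z$, and $\pi^{-1}(Z)=Z\times_{\Spec T}\Spec T'$. At $\fn_1$ and $\fn_2$ respectively, $A'$ has equations
\begin{equation}\label{eq:branches}
c=\varepsilon_1t^ex_1\qquad\text{and}\qquad x_1=\varepsilon_2t^ec,
\end{equation}
with units $\varepsilon_1=1+(U/V)^2$ and $\varepsilon_2=1+(V/U)^2$. Thus $A'_{\fn_1}$ has associated graded ring $G$, and so is normal by (a). The ring $A'_{\fn_2}$ is regular.

\begin{Claim}\label{cl:irred}
The inverse image under $\pi$ of each component of $Z$ is irreducible.
\end{Claim}

\begin{proof}
By (b), the function field of a component is purely transcendental over $k(t)$. So it suffices to show that $r+r^{-1}=t^{-e}$ has no solution $r\in k(t)$. A solution would be non-constant. The left side would then have poles at both the zeros and the poles of $r$ on $\PP^1$, whereas the right side has only one pole.
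\end{proof}

The irreducible set $L'=\pi^{-1}(L)$ contains $\fn_1$ and $\fn_2$. Hence $\Spec A'$ is connected, and $A'$ is a normal domain. The hypersurface $A$ is integral outside $Z$, and $\dim Z<\dim A$. So $A$ is a domain, with the same function field as $A'$.

\begin{Claim}
The class $[L]$ is not zero in $A_{n-1}(A)_\QQ$.
\end{Claim}

\begin{proof}
By Claim~\ref{cl:irred}, $\pi_*$ is injective on cycles of dimension $n-1$. It also takes the divisor of a rational function on $\Spec A'$ to its divisor on $\Spec A$ \cite[Proposition 1.4]{F}. So if $[L]$ were torsion, a positive multiple of $L'$ would be principal.

There would then be $r\in A'_{\fn_1}$ with zero set exactly $L'$. Let $r^*\in G$ be its initial form. Since $G$ is a domain, the associated graded ring of $A'_{\fn_1}/(r)$ is $G/(r^*)$. Hence the zero set of $r^*$ is the tangent cone of $L'$ at $\fn_1$, which is $L$. This contradicts (c).
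\end{proof}

The class $[L]$ is the top term of $\tau_{A/T}([A/\fp])$, so $[A/\fp]\ne0$ in $G_0(A)_\QQ$.

On the other hand, the completion of $A'_{\fn_2}$ is the regular local ring $\widehat T/(x_1-\varepsilon_2t^ec)$, and it is a quotient of $\widehat A$. Because $x_1,c\in\fp$, the module $\widehat A/\fp\widehat A$ is a torsion module over this regular ring. Its class in the Grothendieck group of that ring is therefore zero, and so is its class in $G_0(\widehat A)$. Lemma~\ref{lem:nonnormal} is proved. \qed

\section{A proof of Lemma~\ref{lem:raise}}\label{sec:raise}

Write $A=T/(f)$, where $T$ is the local ring of an affine space at the origin. The ring $A^\sharp/(\xi)$ is a localization of $A[\eta]$, so $\xi$ is a prime element of the domain $A^\sharp$. The ring $A^\sharp[1/\xi]$ is a localization of $T[\xi,\xi^{-1}]$. By Nagata's criterion, $A^\sharp$ is factorial.

The scheme $N=\Spec T[\xi,\eta]/(\xi\eta-f)$ is regular wherever $\xi$ or $\eta$ is invertible. At a point with $\xi=\eta=0$, the element $\xi\eta-f$ lies in the square of the maximal ideal exactly when $f$ does. Thus the singular locus of $N$ is that of $\Spec A$, embedded by $\xi=\eta=0$. In particular, every open neighbourhood of the origin in $N$ contains it.

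For a scheme $X$, let $D_{\rm sg}(X)$ be the quotient of the bounded derived category of coherent sheaves by the perfect complexes. Its Grothendieck group is the cokernel of $K_0(X)\to G_0(X)$. We use two results of Orlov \cite[Theorem 2.1 and Proposition 1.14]{O}.
\begin{itemize}
\item Pull-back to $\Spec A[\eta]=V(\xi)\subset N$, followed by push-forward to $N$, gives an equivalence $D_{\rm sg}(\Spec A)\simeq D_{\rm sg}(N)$.
\item Restriction to an open set containing the singular locus is an equivalence on $D_{\rm sg}$.
\end{itemize}
Pass to Grothendieck groups, and take the direct limit over the neighbourhoods of the origin. We find that
\[
\Phi\colon G_0(A)\longrightarrow G_0(A^\sharp),\qquad [M]\longmapsto[M\otimes_AA^\sharp/(\xi)],
\]
induces an isomorphism $G_0(A)/\ZZ[A]\simeq G_0(A^\sharp)/\ZZ[A^\sharp]$.

The same formula defines a map for the completed rings, and the two maps commute with completion. So $\Phi$ sends $\KK(A)$ into $\KK(A^\sharp)$. Elements of $\KK(A)$ have rank zero, whence $\KK(A)\cap\QQ[A]=0$. Therefore $\Phi$ is injective on $\KK(A)$.

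Finally, flat pull-back from $A$ to $A[z]_{(\fm,z)}$ commutes with completion. On $G_0$ it has the left inverse $[M]\mapsto[M/zM]-[0:_Mz]$. This completes the proof of Lemma~\ref{lem:raise}. \qed

\begin{Remark}\label{rem:Dao}
For a $d$-dimensional ring $R$ satisfying $(R_j)$, Dao \cite[Section 3]{Dao} asked whether the kernel on $G_0(R)$ lies in the subgroup generated by modules of dimension less than $d-j$. He also asked whether $A_i(R)\to A_i(\widehat R)$ is injective for $i\ge d-j$, and whether the kernel on $G_0(R)$ comes from the singular locus.

Take $A$ and $\fp$ from Lemma~\ref{lem:nonnormal} with $n=2$. Then $R=A^\sharp$ has dimension four and satisfies $(R_2)$. The non-zero element $\Phi([A/\fp])\in\KK(R)$ is the class of a two-dimensional regular quotient of $R$. Its image under $\tau$ is therefore a non-zero element of $A_2(R)_\QQ$ that vanishes over $\widehat R$. So all three answers are negative.
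\end{Remark}

\begin{Remark}\label{rem:limits}
Some restriction on $k$ is necessary in Theorem~\ref{thm:points}. Let $k$ be algebraic over $\FF_p$, and let $A$ be the local ring of a normal threefold over $k$ at a closed point. Every curve through the point lies on an integral surface. The normalization of that surface is $\QQ$-factorial, as are all normal surfaces over such a field (see \cite{Ta} for $\overline{\FF}_p$; the property descends to $k$). Hence $A_1(A)_\QQ=0$. Also $A_0(A)=0$, and $A_3(A)$ and $A_2(A)=\operatorname{Cl}(A)$ inject into the corresponding groups of $\widehat A$. Thus $\KK(A)=0$.

Excluding dimension three over $\overline\QQ$ would be much harder. By Lemma~\ref{lem:three}, it would force $\langle a,b\rangle=0$ for all points on all pairs of elliptic curves over $\overline\QQ$. That is Beilinson's conjecture on zero-cycles for products of two elliptic curves, which to our knowledge is open; see \cite{GL}.
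\end{Remark}

\section{A proof of Theorem~\ref{thm:tau}}\label{sec:tau}

The plan is to approximate $R$ by rings essentially of finite type over $\ZZ$, for which the theorem is known by \cite[Proposition 1.2]{K}. We first recall the tools.

Let $R=T/I$ with $T$ regular local. Taking free resolutions identifies $G_0(R)$ with the Grothendieck group $K_0^I(T)$ of finite free $T$-complexes that are exact outside $V(I)$. Gillet and Soul\'e \cite{GS} constructed an Adams operation $\psi^2$ on such groups. It is additive and multiplicative, commutes with base change, and multiplies the class of the Koszul complex on one element by $2$. Let $\psi_T$ be the resulting operator on $G_0(R)_\QQ$.

By definition, $\tau_{R/T}(\gamma)=\sum_j\ch_j(\gamma)\cap[\Spec T]$, where $\ch_j$ is the $j$-th localized Chern character. Kurano and Roberts \cite{KR} proved that $\ch_j\circ\psi^2=2^j\ch_j$. Hence $\tau_{R/T}^{-1}(A_i(R)_\QQ)$ is the eigenspace of $\psi_T$ for the eigenvalue $2^{\dim T-i}$. We call an element \emph{$T$-homogeneous} if it lies in one of these eigenspaces.

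We also use Andr\'e--Quillen homology $D_n$, with its Jacobi--Zariski sequence and Tor-independent base change \cite{An}. For a surjection of Noetherian local rings, and coefficients in the residue field, the following are equivalent: $D_2=0$; $D_n=0$ for all $n\ge2$; the kernel is generated by a regular sequence. For a field extension, $D_n=0$ when $n\ge2$. For a localized polynomial extension, $D_n=0$ when $n\ge1$.

\begin{Claim}\label{cl:hom}
If $\gamma\in G_0(R)_\QQ$ is both $T$-homogeneous and $T'$-homogeneous, then $\tau_{R/T}(\gamma)=\tau_{R/T'}(\gamma)$.
\end{Claim}

\begin{proof}
Let $F_i$ be the subspace spanned by modules of dimension at most $i$. Each of the two maps sends $[R/\fp]$ to $[\Spec R/\fp]$ plus terms of smaller dimension. So each maps $F_i$ isomorphically onto $\bigoplus_{j\le i}A_j(R)_\QQ$, and they agree on $F_i/F_{i-1}$. If $\gamma\in F_i\setminus F_{i-1}$, homogeneity forces both images to lie in $A_i(R)_\QQ$. They are therefore equal.
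\end{proof}

Let $\kappa$ be the residue field of $R$.

\begin{Claim}\label{cl:approx}
The surjection $T\to R$ is a filtered direct limit, along local homomorphisms, of surjections $T_\lambda\to R_\lambda$ with the following properties.
\begin{enumerate}
\item Each $T_\lambda$ is a regular local ring essentially of finite type over $\ZZ$.
\item Each $R_\lambda\to R$ has finite Tor-dimension. The map
\[
p_\lambda\colon G_0(R_\lambda)_\QQ\longrightarrow G_0(R)_\QQ,\qquad[M]\longmapsto\sum_i(-1)^i[\Tor_i^{R_\lambda}(M,R)],
\]
satisfies $\psi_Tp_\lambda=p_\lambda\psi_{T_\lambda}$, and the images of the $p_\lambda$ span $G_0(R)_\QQ$.
\item $D_n(R|R_\lambda;\kappa)=0$ for $n\ge2$.
\end{enumerate}
\end{Claim}

\begin{proof}
By Popescu's theorem \cite{P}, every regular local ring $T$ is a filtered direct limit of regular local rings $T_\lambda$ essentially of finite type over $\ZZ$. After localizing them, we may assume that all the maps are local.

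Let $C$ be the minimal free resolution of $R$ over $T$. It descends to a complex over some $T_{\lambda_0}$. For $\lambda\ge\lambda_0$, let $C_\lambda$ be its base change to $T_\lambda$, and put $R_\lambda=H_0(C_\lambda)=T_\lambda/I_\lambda$.

We show that $C_\lambda$ is acyclic. Take a Cohen factorization $T_\lambda\to U\to\widehat T$ \cite{AFH}. Here the first map is flat and local with regular closed fibre, and the second is surjective. Both $U$ and $\widehat T$ are regular, so $\widehat T$ is the quotient of $U$ by a regular sequence. Since $C_\lambda\otimes\widehat T$ is acyclic, Nakayama's lemma shows that $C_\lambda\otimes U$ is acyclic. By faithful flatness, so is $C_\lambda$.

It follows that $R_\lambda\otimes^{\mathbf L}_{T_\lambda}T=R$. Hence $\Tor_i^{R_\lambda}(M,R)=\Tor_i^{T_\lambda}(M,T)$ for every $R_\lambda$-module $M$. So $p_\lambda$ is defined, and it is the base change map $K_0^{I_\lambda}(T_\lambda)_\QQ\to K_0^I(T)_\QQ$. In particular it commutes with $\psi^2$. The $T$-free resolution of any finitely generated $R$-module descends to some $T_\lambda$, together with null-homotopies for multiplication by the generators of $I$. Its class then lies in the image of $p_\lambda$. This proves (2).

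Base change gives $D_n(R|R_\lambda;\kappa)=D_n(T|T_\lambda;\kappa)$. Consider the exact sequence
\[
D_{n+1}(\kappa|T;\kappa)\longrightarrow D_n(T|T_\lambda;\kappa)\longrightarrow D_n(\kappa|T_\lambda;\kappa).
\]
For $n\ge2$, the left term vanishes because $T$ is regular. The right term vanishes because $T_\lambda\to\kappa$ is the quotient by a regular sequence followed by a field extension. This proves (3).
\end{proof}

Choose such systems $(T_\lambda,R_\lambda,p_\lambda)$ for $T$ and $(T'_\mu,R'_\mu,p'_\mu)$ for $T'$. Fix $\lambda$. Since $R_\lambda$ is essentially of finite type over $\ZZ$, the map $R_\lambda\to R$ factors through a local homomorphism $R_\lambda\to R'_\mu$ for some $\mu$.

\begin{Claim}\label{cl:compare}
The map $R_\lambda\to R'_\mu$ has finite Tor-dimension. The associated map $q\colon G_0(R_\lambda)_\QQ\to G_0(R'_\mu)_\QQ$ takes $T_\lambda$-homogeneous elements to $T'_\mu$-homogeneous elements.
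\end{Claim}

\begin{proof}
Choose a localized polynomial ring $T''$ over $T_\lambda$, local and with a surjection onto $R'_\mu$ extending $T_\lambda\to R'_\mu$. Put $R''=T''/I_\lambda T''$. The exact sequence
\[
D_3(R|R'_\mu;\kappa)\longrightarrow D_2(R'_\mu|R_\lambda;\kappa)\longrightarrow D_2(R|R_\lambda;\kappa)
\]
and Claim~\ref{cl:approx}(3) give $D_2(R'_\mu|R_\lambda;\kappa)=0$. Since $D_1(R''|R_\lambda;\kappa)=0$, it follows that $D_2(R'_\mu|R'';\kappa)=0$. So the kernel of $R''\to R'_\mu$ is generated by a regular sequence. This proves the first assertion.

Lift the regular sequence to $f_1,\dots,f_r\in T''$. In terms of complexes, $q$ is base change from $T_\lambda$ to $T''$, followed by tensor product with the Koszul complex on $f_1,\dots,f_r$. Consequently
\[
\psi_{T''}\,q=2^r\,q\,\psi_{T_\lambda},
\]
and $q$ takes $T_\lambda$-homogeneous elements to $T''$-homogeneous ones. Finally, $R'_\mu$ is essentially of finite type over $\ZZ$, so $\tau_{R'_\mu/T''}=\tau_{R'_\mu/T'_\mu}$ by \cite[Proposition 1.2]{K}. Thus $T''$-homogeneous elements are $T'_\mu$-homogeneous.
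\end{proof}

Transitivity of derived tensor products gives $p_\lambda=p'_\mu q$. Let $\gamma\in G_0(R_\lambda)_\QQ$ be $T_\lambda$-homogeneous. Then $p_\lambda(\gamma)$ is $T$-homogeneous by Claim~\ref{cl:approx}(2). It is $T'$-homogeneous by Claim~\ref{cl:compare} and Claim~\ref{cl:approx}(2) for $T'$. By Claim~\ref{cl:hom}, the maps $\tau_{R/T}$ and $\tau_{R/T'}$ agree on it. As $\lambda$ and $\gamma$ vary, these elements span $G_0(R)_\QQ$. Theorem~\ref{thm:tau} follows. \qed

\end{document}
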